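# The thin-torus Coulomb Hamiltonian is gapped at every filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the full Coulomb interaction in the lowest Landau level of a torus with circumference $2\pi/\kappa$ and $L$ flux quanta. We prove that there is an absolute constant $\kappa_0$ such that, for all $\kappa\ge\kappa_0$, all $L$ and all fillings $p/q$, the ground state is exactly $q$-fold degenerate, the gap is at least $g\kappa/(4q^2)$, and the Chern number is $p$. Shi and Xue proved such a statement for $Lq^2\le e^{2\kappa^2}/4\pi$. We also remove all dependence on $L$ from their bound on plateau endpoints. For the gate-screened interaction we prove that, at fixed $\kappa$ and in the thermodynamic limit, the density of the full quantum model is a complete devil's staircase.

## 1. Introduction

### 1.1 The model

We use the conventions of Shi and Xue [1]. The torus has sides $2\pi/\kappa$ and $\kappa L$, and its lowest Landau level has fermion modes $c_j$, $j\in\mathbb Z_L$. With $N$ the particle number,

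$$
H=\frac1{4\pi L}\sum_{(m,l)\in\mathbb Z^2}\hat v(k_{ml})e^{-|k_{ml}|^2/2}\,(\mathcal R_{ml}^*\mathcal R_{ml}-N),
\tag{1.1}
$$

where $k_{ml}=(\kappa m,2\pi l/\kappa L)$ and $\mathcal R_{ml}=\sum_je^{2\pi \mathrm i lj/L}c_{j+m}^*c_j$. We consider two interactions with coupling $g>0$.

* **Coulomb:** $\hat v(k)=2\pi g/|k|$, with the zero mode omitted. This is the operator $H^{\rm C}_{L,\kappa}$ of [1].
* **Screened by a gate at distance $d$:** $\hat v(k)=2\pi g(1-e^{-2d|k|})/|k|$, with $\hat v(0)=4\pi gd$.

Write $H=D+T$, where $D$ is the diagonal part in the occupation basis. For an operator $A$, let $E_A(N)$ be its lowest eigenvalue in the $N$-particle sector. Let $\operatorname{gap}_A(N)$ be the distance to the next distinct eigenvalue in that sector, or $+\infty$ if there is none. The plateau endpoints are

$$
c_{A,-}(N)=\max_{N'<N}\frac{E_A(N)-E_A(N')}{N-N'},\qquad
c_{A,+}(N)=\min_{N'>N}\frac{E_A(N')-E_A(N)}{N'-N}.
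$$

### 1.2 Previous results

For large $\kappa$, $D$ is a classical lattice gas with convex repulsion. Hubbard [2] found the ground states of such models. Their complete devil's staircase is due to Bak and Bruinsma [3] and Aubry [4]. Bergholtz and Karlhede [5] and Rotondo et al. [6] applied this theory to the quantum Hall problem in the thin-torus limit, where $T$ is dropped.

The best result I know for the full Coulomb operator is [1, Theorem 1.5]. For $\kappa\ge4$, $L\ge6$ and $N/L=p/q$ in lowest terms, it gives:

* multiplicity $q$, gap at least $g\kappa/(2\pi q^2)$ and Chern number $p$, **provided** $L\ge3q$ and $Lq^2\le e^{2\kappa^2}/4\pi$;
* $|c_{H,\pm}(N)-c_{D,\pm}(N)|\le4\pi g\kappa L^3e^{-4\kappa^2}$, **provided** $L^3\le e^{2\kappa^2}/4\pi$.

At fixed $\kappa$, this covers finitely many systems.

Gaps uniform in the volume are known for the $V_1$ pseudopotential at filling $1/3$. The truncated model is treated in [7, 8], the full model on a thin torus in [1, Theorem 1.4], and the full model on the sphere in [9, 10, 11]. These proofs concern a nonnegative operator with exact zero modes, a structure the Coulomb operator lacks. General stability theorems [12, 13, 14] require summable interactions and a perturbation small compared with the unperturbed gap. Here the pair potential in $D$ is logarithmic, and the classical gap bound tends to zero as $q\to\infty$.

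### 1.3 New results

**Theorem 1 (Coulomb).** *There are absolute constants $\kappa_0$ and $C$ such that the following holds for all $\kappa\ge\kappa_0$, all $L\ge4$ and all $0<N<L$. Write $N/L=p/q$ in lowest terms.*

*(a) For $0\le s\le1$, the lowest eigenvalue of $D+sT$ in the $N$-particle sector has multiplicity exactly $q$, and*
$$\operatorname{gap}_{D+sT}(N)\ge(1-Ce^{-2\kappa^2})\operatorname{gap}_D(N)\ge\frac{g\kappa}{4q^2}.$$

*(b) Over the torus of boundary phases, the ground spaces form a bundle of rank $q$ and Chern number $p$.*

*(c) $|c_{H,\pm}(N)-c_{D,\pm}(N)|\le Cg\kappa e^{-4\kappa^2}$. This remains true if the same function of $N$ is added to $H$ and $D$.*

The threshold $\kappa_0$ depends on neither $L$ nor $q$. In particular, the theorem applies when the hopping amplitudes are much larger than $g\kappa/q^2$.

Part (c) does not assert that the plateaux are nonempty. For the unscreened interaction, that depends on the charging energy assigned to the zero mode. With screening there is no such ambiguity, and we obtain the whole staircase. Write $\Delta^2f(r)=f(r+1)-2f(r)+f(r-1)$.

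**Theorem 2 (a complete quantum devil's staircase).** *For each $d>0$ there are $\kappa_0(d)$ and $C_d$ such that the screened operator has the following properties for $\kappa\ge\kappa_0(d)$.*

*(a) For all $L\ge4$ and $0<N<L$, the ground state has multiplicity $q$, gap at least $3gd^2/(\kappa q^4)$, and Chern number $p$.*

*(b) The limit $\beta(\rho)=\lim E_H(N)/L$, as $L\to\infty$ and $N/L\to\rho$, exists and is strictly convex on $[0,1]$. The minimizer $\rho(c)$ of $\beta(\rho)-c\rho$ equals each rational $p/q\in(0,1)$ on an interval of length*
$$(1+\vartheta_{p/q})\,q\sum_{k\ge1}k\,\Delta^2U(kq)>0,\qquad|\vartheta_{p/q}|\le C_d\,\kappa^4e^{-4\kappa^2}.$$
*Here $U$ is the limit as $L\to\infty$ of the pair potential of $D$. These intervals cover $\{c:0<\rho(c)<1\}$ up to a Lebesgue null set.*

Thus the completeness of the classical staircase in [1, Theorem 1.2] persists for a full quantum Hall Hamiltonian, with a relative error in the widths that is uniform over all fractions.

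I have not computed $\kappa_0$. Nothing is claimed about wide tori or about the $V_1$ interaction.

Both theorems follow from a general result. Let $L\ge4$, $L'=\lfloor L/2\rfloor$ and $\Omega=\{0,1\}^{\mathbb Z_L}$. The vectors $|\omega\rangle$, $\omega\in\Omega$, form an orthonormal basis, and $|x|_L=\operatorname{dist}(x,L\mathbb Z)$. Fix $a>1$ and $\Lambda\ge1$, and assume the following.

**(D)** $D$ is multiplication by $\sum_{\{i,j\}}W(i-j)\omega_i\omega_j$, with $W$ real and even on $\mathbb Z_L\setminus\{0\}$. The function $b=\Delta^2W$ satisfies
$$\Lambda^{-1}r^{-a}\le b(r)\le\Lambda r^{-a}\quad(2\le r\le L'),\qquad |b(r+1)-b(r)|\le\Lambda r^{-a-1}\quad(2\le r<L').$$

**(T)** $T$ is the sum of all $L$ translates of countably many operators
$$|\omega\rangle\mapsto f_\alpha(\omega)\,|\omega+\Delta^2\Phi_\alpha\rangle .$$
Here $\Phi_\alpha:\mathbb Z_L\to\mathbb Z$ is nonconstant, and $f_\alpha(\omega)=0$ unless $\omega+\Delta^2\Phi_\alpha\in\Omega$. For some integer $\ell_\alpha\ge\|\Phi_\alpha\|_1$, the function $\Phi_\alpha$ is supported in the sites $0,\dots,\ell_\alpha-1$ (mod $L$), and $f_\alpha$ depends only on those sites. Put $\varepsilon=\sum_\alpha\|f_\alpha\|_\infty e^{\ell_\alpha}$.

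The form $\Delta^2\Phi$ expresses local conservation of charge and dipole moment.

Set $\bar b(\ell)=b(\ell)$ for $2\le\ell<L/2$, and $\bar b(L/2)=b(L/2)/2$ if $L$ is even. Let $F$ be the piecewise linear interpolation of $k\mapsto\binom k2$ on $\mathbb Z$, and put
$$B(N)=L\sum_{\ell=2}^{L'}\bar b(\ell)F(\ell N/L).$$

**Theorem 3.** *There are $\varepsilon_0,C>0$, depending only on $a$ and $\Lambda$, with the following property. Let $H=D+T$ be self-adjoint with $\varepsilon\le\varepsilon_0$, and put $\mathcal E=E_H-E_D$. For every $0<N<L$, with $N/L=p/q$ in lowest terms:*

*(a) $E_H(N)$ has multiplicity $q$, and $\operatorname{gap}_H(N)\ge(1-C\varepsilon)\operatorname{gap}_D(N)$;*

*(b) $|\mathcal E(N\pm1)-\mathcal E(N)|\le C\varepsilon^2$;*

*(c) $|\Delta^2\mathcal E(N)|\le C\varepsilon^2\big(\Delta^2B(N)+L^{1-a}\big)$.*

### 1.4 Method

We conjugate $H$ repeatedly until the perturbation is bounded relative to the classical excitation energy. This strategy follows Bravyi, Hastings and Michalakis [12]. The use of nonunitary similarities and $\ell^1$ bounds is in the spirit of Kirkwood–Thomas [15] and Yarotsky [16].

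Three facts replace a uniform unperturbed gap.

1. A dipole-conserving move of order $n$, applied to a classical ground state, costs at least $cn^{-a}$ at every density.
2. On classical ground states, every function is affine in the height variables. Diagonal corrections therefore reduce to a chemical potential and terms that vanish on ground states.
3. If the support of a move is suitably enlarged, its cost is determined by the configuration on that support up to a small *relative* error.

## 2. The classical model

In Sections 2–6 we fix $0<N_0<L$ and write $\rho=N_0/L=p/q$. Constants $C,c>0$ depend only on $a$ and $\Lambda$. This section recalls the block-count description of [1].

For a word $\omega\in\Omega$ with any particle number $N$, choose a *height* $h:\mathbb Z\to\mathbb Z$ with $h_{j+1}-h_j=\omega_j$, and put $u_j=h_j-j\rho$. Both are defined up to an additive constant, and $u_{j+L}-u_j=N-N_0$.

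Given $\Phi$, put $\phi_j=\Phi_j-\Phi_{j-1}$. The word $\omega+\Delta^2\Phi$ has height $h+\phi$, and we denote it by $\omega^\phi$.

The *ground words* $\eta^\theta$, $\theta\in\mathbb R$, have heights $\lfloor j\rho+\theta\rfloor$. They form a translation-invariant set $\mathcal G$ of $q$ words. For finite $Y\subset\mathbb Z$,

$$
h|_Y\text{ is the restriction of a ground height}\iff|u_i-u_j|<1\text{ for all }i,j\in Y.
\tag{2.1}
$$

For the reverse implication, take $\theta=\max_Yu$.

Summing second differences gives $W(r)=W(L')+\sum_{\ell=2}^{L'}\bar b(\ell)(\ell-r)_+$ for $1\le r\le L'$. A pair of sites at distance $r$ lies in $(\ell-r)_+$ blocks of length $\ell$. Hence
$$D=W(L')\binom N2+\sum_{\ell=2}^{L'}\bar b(\ell)\sum_{i\in\mathbb Z_L}\binom{h_{i+\ell}-h_i}2 .$$
By Jensen's inequality, the inner sum is at least $LF(\ell N/L)$. The height $\lfloor jN/L\rfloor$ gives equality for all $\ell$ at once, so

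$$
E_D(N)=W(L')\binom N2+B(N).\tag{2.2}
$$

For $i<j$, put $S=h_j-h_i-\lfloor(j-i)\rho\rfloor$ and
$$\psi_{ij}=\begin{cases}S(S-1)/2,&(j-i)\rho\notin\mathbb Z,\\ S^2/2,&(j-i)\rho\in\mathbb Z,\end{cases}\qquad w_{ij}=|u_j-u_i|\,\mathbf 1\{|u_j-u_i|\ge1\}.$$
These two quantities vanish together, $w_{ij}\le2\psi_{ij}$, and $w_{i,i+1}=0$. Define
$$\mathcal D_\ell=\sum_{i\in\mathbb Z_L}\psi_{i,i+\ell},\qquad\mathcal D=\sum_{\ell=2}^{L'}\bar b(\ell)\mathcal D_\ell .$$
Since $\sum_i(h_{i+\ell}-h_i)=\ell N$, the three sums $\mathcal D_\ell$, $\sum_i\binom{h_{i+\ell}-h_i}2$ and $\frac12\sum_i(u_{i+\ell}-u_i)^2$ differ by affine functions of $N$. In particular, $D-\mathcal D$ is a function of $N$.

**The sector $N_0$.** Here $u$ is periodic, $D=E_D(N_0)+\mathcal D$, and $\mathcal D$ vanishes exactly on $\mathcal G$. Moreover,

$$
\mathcal D\ge c\sum_{\{i,j\}\subset\mathbb Z_L}w_{ij}\,|i-j|_L^{-a}.\tag{2.3}
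$$

Each $\mathcal D_\ell$ is an integer in this sector; when $\ell\rho\in\mathbb Z$, use that the values of $S$ sum to zero. If $q\le L'$ and $\mathcal D_2=\dots=\mathcal D_q=0$, then $u$ is $q$-periodic with oscillation less than one, so $\omega\in\mathcal G$. Therefore

$$
\operatorname{gap}_D(N_0)\ge\min\{\bar b(\ell):2\le\ell\le\min(q,L')\}.\tag{2.4}
$$

**The sectors $N_0\pm1$.** Let $y_\ell^\pm\ge0$ be the minimum of $\mathcal D_\ell$ there. In each of these sectors, one word attains the minima for all $\ell$. We have
$$y_\ell^++y_\ell^-=L\big[F(\ell\rho+\ell/L)+F(\ell\rho-\ell/L)-2F(\ell\rho)\big].$$
The slope of $F$ jumps by one at each integer, and $\ell/L\le\frac12$. Hence

$$
y_\ell^++y_\ell^-\le\ell,\qquad\sum_\ell\bar b(\ell)(y_\ell^++y_\ell^-)=\Delta^2B(N_0).\tag{2.5}
$$

## 3. Interactions

### 3.1 Enlarged supports

For $\xi:\mathbb Z_L\to\mathbb N_0$, put $|\xi|=\sum_j\xi_j$. Let $X(\xi)$ be the set of end sites of arcs $\mathcal I$, of at most $L$ sites, for which $\sum_{j\in\mathcal I}\xi_j\ge|\mathcal I|$. This set contains $\operatorname{supp}\xi$ and increases with $\xi$.

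It can be described by the parking procedure of [17]. Put $\xi_j$ cars at each site $j$. In any order, let each car drive to the right and park at the first vacant site, starting with its own; it leaves if the ring is full. The occupied sites are exactly the right ends of the arcs above. Indeed, no car passes a site that stays vacant, so such a site is not a right end. Conversely, the cars in a run of occupied sites following a vacant site all started in that run. If no site is vacant, then $|\xi|\ge L$. Driving to the left gives the left ends.

One extra car adds at most one site in each direction, either its starting site or a neighbour of an occupied site. Therefore

$$
\begin{gathered}
|X(\xi+\xi')\setminus X(\xi)|\le2|\xi'|,\\
X(\xi+\xi')\text{ lies within distance }|\xi'|\text{ of }X(\xi)\cup\operatorname{supp}\xi'.
\end{gathered}\tag{3.1}
$$

Let $K\ge3$ be an integer. It will be fixed in Lemma 7 in terms of $a$ and $\Lambda$. No constant before that choice depends on $K$.

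**Lemma 4.** *Suppose $K|\Phi|\le\xi$ pointwise and $\phi\ne0$. Put $n=|\xi|$ and $X=X(\xi)$.*

*(i) We have $\operatorname{supp}\phi\subset X$ and $\|\phi\|_\infty\le\|\Phi\|_1\le n/3$. There are sites with $\phi_i>0>\phi_{i'}$ and $|i-i'|_L\le n$.*

*(ii) Let $j\notin X$. Then $\operatorname{dist}(j,\operatorname{supp}\phi)\ge2$. Put $M_j^\pm=\sum_i\phi_i^\pm|i-j|_L^{-a}$, where $\phi^\pm$ are the positive and negative parts of $\phi$, and $M_j=\min(M_j^+,M_j^-)$. Then*
$$M_j^\pm\le2^aM_j,\qquad\Big|\sum_i\phi_i\,b(j-i)\Big|\le\frac{2^a\Lambda}{K-1}M_j .$$

*Proof.* Write $\Phi=\sum_{k\ge1}(\mathbf 1_{\Phi\ge k}-\mathbf 1_{\Phi\le-k})$ and split each level set into maximal arcs. The full ring contributes nothing to $\phi$. A proper arc $\{x,\dots,x+\lambda-1\}$ contributes a dipole $\pm(\delta_x-\delta_{x+\lambda})$, with $\lambda\le n$. There is no cancellation between these dipoles, because each of $\mathbf 1_{\Phi\ge k}$ and $-\mathbf 1_{\Phi\le-k}$ is a nondecreasing function of $\Phi$.

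The arc carries at least $K\lambda$ cars. By the definition of $X$, the distances $r_1\le r_2$ from any $j\notin X$ to the two poles satisfy $r_1\ge(K-1)\lambda$. Also $r_2\le r_1+\lambda\le2r_1$. By (D),
$$|b(r_1)-b(r_2)|\le\Lambda\lambda r_1^{-a-1}\le\frac{2^a\Lambda}{K-1}\,r_2^{-a}.$$
Summing over the dipoles proves (ii). The same decomposition and the bound $K\|\Phi\|_1\le n$ give (i). ∎

### 3.2 Terms and norms

A *term* is a quadruple $t=(\xi,\Phi,R,f)$. Its *order* is $n=|\xi|\ge1$ and its *support* is $X=X(\xi)$, so $|X|\le2n$. We require the following.

* $\Phi$ is integer valued and $K|\Phi|\le\xi$.
* The *range* $R$ is an integer with $R\ge\max(n,\operatorname{diam}X)$.
* The function $f:\Omega\to\mathbb C$ vanishes unless $\omega^\phi\in\Omega$. It depends only on the *pattern* of $\omega$, which is the family
$$(u_j-u_i:\ i,j\in X+L\mathbb Z,\ |i-j|\le R).$$

The term defines the operator $\hat t|\omega\rangle=f(\omega)|\omega^\phi\rangle$ on all sectors. Let $\sigma(\omega)\le R$ be the largest absolute value in the pattern. The *size* of $t$ is
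$$|t|=\max_\omega\frac{|f(\omega)|}{1+\sigma(\omega)}.$$
We write $n_t,R_t,X_t$, and so on, when several terms occur. A term is called

* *diagonal* if $\phi=0$;
* *null* if $f$ vanishes on $\mathcal G$;
* *pure* if $\phi\ne0$ and $f$ is a nonzero coefficient $c_t$ times the indicator of the pattern of one ground word. In this case $|c_t|/2\le|t|\le|c_t|$.

In the sector $N_0$, the pattern is equivalent to $h|_X$ up to a constant, because $R\ge\operatorname{diam}X$. By (2.1), a null term therefore satisfies

$$
|f(\omega)|\le2|t|\sum_{\{i,j\}\subset X}w_{ij}(\omega)\qquad\text{if }N(\omega)=N_0.\tag{3.2}
$$

Prescribing a ground height on a nonempty set $X$ confines $\theta$ to a half-open interval of length at most one. On that interval the height at any other site jumps at most once, and by one. Hence, for $X\subset X'$,

$$
\text{a ground pattern on }X\text{ extends to at most }1+|X'\setminus X|\text{ ground patterns on }X'.\tag{3.3}
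$$

In particular, there are at most $|X|$ ground patterns on $X$.

An *interaction* $V$ is a countable list of terms. Its operator $\hat V$ is the sum of all $L$ translates of all $\hat t$, $t\in V$. For $0\le\mu\le1$, define
$$\|V\|_\mu=\sup_{r>0}\ r^a\sum_{t\in V:\,R_t\ge r}|t|\,e^{\mu n_t}.$$
Define $\|V\|'_\mu$ in the same way with an extra factor $n_t^2$. Taking $r=1$ bounds the sum over all terms. Since $a>1$, we also have $\sum_tR_t|t|e^{\mu n_t}\le C\|V\|_\mu$. Thus $\hat V$ converges absolutely, and its norm on $\ell^1(\Omega)$ is at most $CL\|V\|_0$.

**Lemma 5 (splitting).** *For $0<\delta\le\mu$, every interaction can be written as*
$$\hat V=\hat Z+\hat P+c_0+c_1(N-N_0),$$
*where $Z$ consists of null terms, $P$ consists of pure terms, and*
$$\|Z\|'_{\mu-\delta}+\|P\|_{\mu-\delta}+|c_0|/L+|c_1|\le C\delta^{-3}\|V\|_\mu .$$
*Null and diagonal terms of $V$ contribute nothing to $P$.*

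*Proof.* Suppose first that $\phi\ne0$. Split off the restriction of $f$ to each ground pattern on which it is nonzero. This gives at most $2n$ pure terms and one null term, each of size at most $|t|$.

Now let $\phi=0$. The periodic step function $\theta\mapsto f(\eta^\theta)$ can jump only at the points $-x\rho$ mod $1$, $x\in X$. Fix $x_0\in X+L\mathbb Z$. For each distinct such point, choose one corresponding $x\in X+L\mathbb Z$ with $|x-x_0|\le R$, and let $j_x$ be the jump there. Then $|j_x|\le4|t|$ and $\sum_xj_x=0$.

The height $\lfloor x\rho+\theta\rfloor$ jumps by one exactly at that point. Therefore $f-\sum_xj_x(u_x-u_{x_0})$ has no jumps in $\theta$. It equals a constant $c_*$ on $\mathcal G$, with $|c_*|\le Cn|t|$. Subtracting $c_*$ leaves a null term of size at most $Cn|t|$.

The translates of $u_x-u_{x_0}$ sum to $(x-x_0)(N-N_0)$. So the term contributes $Lc_*$ to $c_0$ and at most $CnR|t|$ to $|c_1|$. Sum over $t$ and use $n^3\le C\delta^{-3}e^{\delta n}$. ∎

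Terms with disjoint supports commute, since neither changes the other's pattern. If the supports of $s$ and $t$ meet, then by (3.1) their commutator is a term with data

$$
\xi_s+\xi_t,\qquad\Phi_s+\Phi_t,\qquad R_s+3R_t.\tag{3.4}
$$

We shall also use

$$
1+\sigma(\omega^\phi)\le2n\,(1+\sigma(\omega))\qquad\text{if }n\ge1\text{ and }\|\phi\|_\infty\le n/3.\tag{3.5}
$$

**Lemma 6 (commutators).** *Let $A$ consist of pure terms, and write $\operatorname{ad}O=[O,\hat A]$. For $k\ge1$ and $0<\delta\le\mu$, the operator $\operatorname{ad}^k\hat V/k!$ comes from an interaction whose norm $\|\cdot\|_{\mu-\delta}$ is at most $(C\delta^{-3}\|A\|_\mu)^k\|V\|_\mu$.*

*Proof.* Fix $v\in V$ and $t_1,\dots,t_k\in A$, and let $n$ be their total order. At step $i$, at most $4nn_{t_i}$ translates of $t_i$ meet the current support.

Each nested commutator is a term of order $n$ and range $R_v+3\sum_iR_{t_i}$. It is a sum of $2^k$ products, each containing $v$ once. By (3.5), its size is at most $2^k\cdot2n|v|\prod_i2|t_i|$. Also,
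$$\frac{n^k}{k!}\cdot n\cdot\prod_in_{t_i}\le(3/\delta)^{2k+1}e^{\delta n}.$$
If the range is at least $r$, then one of the $k+1$ factors has range at least $r/(3k+3)$. Use the tail bound for that factor and sum freely over the others. The resulting factor $(k+1)(3k+3)^a$ is at most $C^k$. ∎

## 4. The linearized equation

The next lemma is the central estimate. Its point is that (4.1) loses no power of $n$, although the energy denominator $\Theta_t$ may be very small.

**Lemma 7.** *One can choose $K$ and $\varepsilon_*>0$, depending only on $a$ and $\Lambda$, so that the following holds. Let $Z$ be null with $\|Z\|'_\mu\le\varepsilon_*$. Let $t=(\xi,\Phi,R,f)$ be pure, with coefficient $1$ and order $n$. Choose a ground word $\eta$ with $f(\eta)=1$, and put $\Theta_t=\mathcal D(\eta^\phi)$. Then $\Theta_t\ge cn^{-a}$, and*
$$[\mathcal D+\hat Z,\hat t\,]=\Theta_t\hat t+\sum_s\hat s .$$
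*Each $s$, called an offspring of $t$, is pure, null or diagonal, and has $n_s\ge n$ and $R_s\ge R$. Moreover,*

$$
\sum_{s\text{ pure}}|c_s|\,e^{\mu(n_s-n)}\le\tfrac12\Theta_t,\tag{4.1}
$$

$$
\sum_{s:\,R_s-R\ge r}|s|\,e^{\mu(n_s-n)}\le Cn^2(1+r)^{-a}\qquad(r\ge0).\tag{4.2}
$$

*Proof.* The sites $i,i'$ of Lemma 4(i) have $w_{ii'}(\eta^\phi)\ge1$. Thus (2.3) gives $\Theta_t\ge cn^{-a}$.

**Step 1: free sites.** Call a ground word $\eta'$ *compatible* if $f(\eta')=1$. We normalize its height to agree with that of $\eta$ on $X$. Call $j\in\mathbb Z_L$ *free* if $h_j(\eta')\ne h_j(\eta)$ for some compatible $\eta'$. Then $j\notin X$, and the difference is $\pm1$.

Suppose the difference is $+1$. Applying (2.1) to $\eta'$ gives $u_j(\eta)<u_i(\eta)$ for every $i\in X$. Hence $w_{ij}(\eta^\phi)\ge\phi_i^+$ for all $i\in X$. If the difference is $-1$, the same argument gives $w_{ij}(\eta^\phi)\ge\phi_i^-$. By (2.3),

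$$
\sum_{j\text{ free}}M_j\le C\,\Theta_t.\tag{4.3}
$$

**Step 2: the commutator with $\mathcal D$.** Extend $\bar b$ evenly to $\mathbb Z$, with $\bar b(r)=0$ for $|r|=1$ and $|r|>L'$, and with $\bar b(0)=-\sum_{r\ne0}\bar b(r)$. Put $\gamma(r)=\bar b(r-1)-\bar b(r)$. Then $\sum_r\gamma(r)=0$, and by (D),

$$
\sum_{|r|\ge x}|\gamma(r)|\le C(1+x)^{-a}\qquad(x\ge0).\tag{4.4}
$$

Up to a function of $N$, $\mathcal D$ equals $\frac14\sum_{i\in\mathbb Z_L}\sum_r\bar b(r)(u_{i+r}-u_i)^2$. Under $u\mapsto u+\phi$, the part of the increment that is linear in $\phi$ is $-\sum_i\phi_i\sum_r\bar b(r)u_{i+r}$. The quadratic part does not depend on $\omega$. Summation by parts gives
$$\mathcal D(\omega^\phi)-\mathcal D(\omega)=\Theta_t+\sum_{j\in\mathbb Z_L}\big(G_j(\omega)-G_j(\eta)\big),$$
where
$$G_j=\sum_{k\in\mathbb Z_L}\ \sum_{r:\,k+r\equiv j}\Phi_k\gamma(r)(u_{k+r}-u_k).$$
Thus $[\mathcal D,\hat t\,]=\Theta_t\hat t+\sum_j\hat t_j$, with
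$$t_j=\big(\xi+\delta_j,\ \Phi,\ R+\operatorname{dist}(j,X)+2,\ (G_j-G_j(\eta))f\big).$$
This is a term, by (3.1) and because $|r|\le|j-k|_L+2$ for every $r$ that contributes to $G_j$. Its size is at most $\sum_k\sum_{r\equiv j-k}|\Phi_k\gamma(r)|$.

Split each $t_j$ as in Lemma 5. By (3.1) and (3.3), there are at most three pure pieces. Now (4.4) and $\|\Phi\|_1\le n$ give (4.2) for these offspring.

If $j$ is not free, then $t_j$ is null. If $j$ is free and $\eta'$ is compatible, then
$$G_j(\eta')-G_j(\eta)=-\big(h_j(\eta')-h_j(\eta)\big)\sum_i\phi_i\,b(j-i),$$
because the periodization of $\bar b$ equals $b$ at distances at least two. By Lemma 4(ii) and (4.3), the pure pieces contribute at most $C\Theta_t/(K-1)$ to (4.1). Fix $K$ so that this is at most $\Theta_t/4$.

**Step 3: the commutator with $\hat Z$.** Let $z$ run over the translates of terms of $Z$ whose support meets $X$. Each term has at most $4nn_z$ such translates. By (3.4) and (3.5), $[\hat z,\hat t\,]$ is a term of order $n+n_z$, range $R+3R_z$ and size at most $Cn|z|$.

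Since $z$ is null, the amplitude of this commutator on a ground word $\eta'$ is $f_z((\eta')^\phi)$ if $\eta'$ is compatible, and zero otherwise. If the commutator is diagonal, keep it as it is. Otherwise, by (3.1) and (3.3), it splits into a null term and at most $3n_z$ pure terms. The definition of $\|Z\|'_\mu$ now gives (4.2) for these offspring.

For (4.1), let $w^*_{ij}$ be the maximum of $w_{ij}((\eta')^\phi)$ over compatible $\eta'$. There are three cases.

* If neither site is free, then $w_{ij}^*=w_{ij}(\eta^\phi)$.
* If $j$ is free and $\phi_i=0$, then $w_{ij}^*=0$.
* If $j$ is free and $\phi_i\ne0$, then $w_{ij}^*\le2|\phi_i|$.

By (2.3), Lemma 4(ii) and (4.3),
$$\sum_{\{i,j\}}w_{ij}^*|i-j|_L^{-a}\le C\Theta_t+2\sum_{j\text{ free}}(M_j^++M_j^-)\le C\Theta_t .$$
At most $2n_z$ translates of a term contain a given pair $\{i,j\}$, and none does unless $R_z\ge|i-j|_L$. By (3.2), the contribution to (4.1) is therefore at most
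$$6\sum_{\{i,j\}}w^*_{ij}\sum_{z:\,X_z\ni i,j}n_z|z|e^{\mu n_z}\le12\|Z\|'_\mu\sum_{\{i,j\}}w_{ij}^*|i-j|_L^{-a}\le C\varepsilon_*\Theta_t .$$
Choose $\varepsilon_*$ so that this is at most $\Theta_t/4$. ∎

**Proposition 8.** *Let $Z$ be null with $\|Z\|'_\mu\le\varepsilon_*$, let $P$ be pure, and put $\nu=2a+4$. There are a pure interaction $A$ and an interaction $Y$ of null or diagonal terms such that*
$$[\mathcal D+\hat Z,\hat A]=\hat Y-\hat P,\qquad\|A\|_{\mu-\delta}+\|Y\|_{\mu-\delta}\le C\delta^{-\nu}\|P\|_\mu\quad(0<\delta\le\mu).$$

*Proof.* Put $P^{(0)}=P$. Given $P^{(k)}$, let $A^{(k)}$ consist of the terms $-t/\Theta_t$, $t\in P^{(k)}$. Apply Lemma 7 and sum over translates, using that $\mathcal D+\hat Z$ is translation invariant. This gives

$$
[\mathcal D+\hat Z,\hat A^{(k)}]=-\hat P^{(k)}+\hat P^{(k+1)}+\hat Y^{(k)}.\tag{4.5}
$$

Here $P^{(k+1)}$ collects the pure offspring and $Y^{(k)}$ the others, each multiplied by $-c_t/\Theta_t$.

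We claim that for all $r>0$,

$$
\sum_{t\in P^{(k)}:\,R_t\ge r}|c_t|\,n_t^{-a-2}e^{\mu n_t}\le C(k+1)^{a+1}2^{-k}r^{-a}\|P\|_\mu .\tag{4.6}
$$

Each term of $P^{(k)}$ descends from a term of $P$ through a chain of $k$ steps, along which the order does not decrease. If the final range is at least $r$, then the initial range or one of the $k$ increments is at least $r'=r/(k+1)$.

In the first case, use the tail bound for $P$ and then (4.1) at every step. In the second case, use (4.2) at the step with the large increment and (4.1) at all other steps. Since $\Theta_t\ge cn_t^{-a}$, that step costs at most $Cn^{a+2}(r')^{-a}$, where $n$ is the order just before it. The weight $n_t^{-a-2}$ in (4.6) cancels $n^{a+2}$. Adding the $k+1$ cases proves (4.6).

The bound (4.6) also holds for $A^{(k)}$ and $Y^{(k)}$, with $|c_t|n_t^{-a-2}$ replaced by $|t|n_t^{-\nu}$. For $A^{(k)}$, use $\Theta_t\ge cn_t^{-a}$. For $Y^{(k)}$, note that an offspring $s$ of $t$ with $R_s\ge r$ has $R_t\ge r/2$ or $R_s-R_t\ge r/2$, and apply (4.2) once more.

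Let $A$ and $Y$ be the unions of the lists $A^{(k)}$ and $Y^{(k)}$. Summing over $k$ and using $n^\nu\le C\delta^{-\nu}e^{\delta n}$ gives the norm bound. By (4.6), $\hat P^{(k)}\to0$, so (4.5) telescopes. ∎

## 5. The normal form

**Proposition 9.** *There is $\varepsilon_1>0$, depending only on $a$ and $\Lambda$, such that the following holds whenever $\varepsilon\le\varepsilon_1$, even if $T$ is not self-adjoint. In every particle-number sector, $D+T$ has the same characteristic polynomial as*
$$D+\hat Z+c_0+c_1(N-N_0),$$
*where $Z$ is null and $\|Z\|'_0+|c_1|\le C\varepsilon$.*

*Proof.* Regard each operator in (T) as a term with $\xi=K|\Phi_\alpha|+\sum_{j=0}^{\ell_\alpha}\delta_j$ and $R=2n$. Its support is an arc of at most $2n$ sites, and $n\le(K+2)\ell_\alpha$. With $\mu_0=1/(4K+8)$, this gives $\|T\|_{2\mu_0}\le C\varepsilon$.

Put $\delta_k=2^{-k}\mu_0/12$ and $\mu_{k+1}=\mu_k-3\delta_k$, so that $\mu_k\ge\mu_0/2$. We construct operators
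$$H_k=D+\hat Z_k+\hat P_k+c_{0,k}+c_{1,k}(N-N_0)$$
with $Z_k$ null and $P_k$ pure. Write $\pi_k=\|P_k\|_{\mu_k}$. Lemma 5 puts $H_0=D+T$ in this form, with $\|Z_0\|'_{\mu_0}+\pi_0+|c_{1,0}|\le C\varepsilon$.

Suppose that $\|Z_k\|'_{\mu_k}\le\varepsilon_*$ and that $\delta_k^{-\nu-3}\pi_k$ is below a small constant. Take $A$ and $Y$ from Proposition 8, and set $H_{k+1}=e^{-\hat A}H_ke^{\hat A}$. Since $\hat A$ commutes with $N$,
$$H_{k+1}=H_k-\hat P_k+\hat Y+\hat V,\qquad\hat V=\sum_{j\ge1}\Big(\frac{\operatorname{ad}^j(\hat Y-\hat P_k)}{(j+1)!}+\frac{\operatorname{ad}^j\hat P_k}{j!}\Big).$$
By Lemma 6, $\|V\|_{\mu_k-2\delta_k}\le C\delta_k^{-2\nu-3}\pi_k^2$. Split $Y$ and $V$ by Lemma 5. Only $V$ produces pure terms, so
$$\pi_{k+1}\le C\delta_k^{-2\nu-6}\pi_k^2\le C_*Q^k\pi_k^2,\qquad Q=2^{2\nu+6}.$$
The new null terms, measured in $\|\cdot\|'_{\mu_{k+1}}$, are at most $C\delta_k^{-\nu-3}\pi_k$. So are the changes in $c_{0,k}/L$ and $c_{1,k}$.

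If $\pi_0\le1/(2QC_*)$, induction gives $\pi_k\le(2Q)^{-k}\pi_0$. Hence $\sum_k\delta_k^{-\nu-3}\pi_k\le C\varepsilon$, and for small $\varepsilon$ the hypotheses of each step remain valid. The matrices $H_k$ converge to an operator of the stated form. In each sector they are all similar to $D+T$, so the limit has the same characteristic polynomial. ∎

## 6. Proof of Theorem 3

**Lemma 10 (relative bound).** *Let $Z$ be null and $\zeta=\|Z\|'_0$. There are numbers $\lambda_\ell\ge0$, with $\lambda_\ell\le C\zeta\,\bar b(\ell)$ and $\sum_\ell\ell\lambda_\ell\le C\zeta$, such that for every word with $|N-N_0|\le1$,*
$$\big\|\hat Z|\omega\rangle\big\|_1\le\sum_{\ell=2}^{L'}\lambda_\ell\mathcal D_\ell(\omega)+C\zeta L^{1-a}|N-N_0|.$$

*Proof.* For $t\in Z$, let $\Sigma_t$ be the sum of $w_{i,i+\ell}$ over $i\in X$ and $2\le\ell\le L'$ with $i+\ell\in X$. If $N=N_0$, then $|f|\le2|t|\Sigma_t$ by (3.2).

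The same bound holds in every sector if $R<L/3$. In that case $X$ lies in an arc of diameter at most $R$. The pattern consists of the differences within one lift of that arc, so (2.1) applies.

Suppose $R\ge L/3$ and $|N-N_0|=1$. In a difference $u_j-u_i$ from the pattern, replace $j$ by its lift nearest to $i$. This changes the difference by at most $R/L+\frac12$. Hence $1+\sigma\le\Sigma_t+9R/L$. Summed over all translates and all such terms, the last summand contributes at most
$$9\sum_{R_t\ge L/3}R_t|t|\le C\zeta L^{1-a}.$$

The sums $\Sigma_t$ contribute at most $\sum_\ell\lambda_\ell\mathcal D_\ell$, where
$$\lambda_\ell=4\sum_{t\in Z}|t|\cdot\#\{i\in X_t:i+\ell\in X_t\}.$$
Only terms with $R_t\ge\ell$ occur in this sum. Hence $\lambda_\ell\le C\zeta\ell^{-a}$ and $\sum_\ell\ell\lambda_\ell\le4\sum_t|t|R_t|X_t|^2\le C\zeta$. ∎

We use Gershgorin's theorem in column form. If $M_0$ is diagonal, every eigenvalue of $M_0+M$ lies within $\|M|\omega\rangle\|_1$ of $M_0(\omega)$ for some $\omega$. Decrease $\varepsilon_1$ so that $\lambda_\ell\le C\varepsilon\bar b(\ell)\le\bar b(\ell)/2$ for the interaction $Z$ of Proposition 9. Put $\varepsilon_0=\varepsilon_1/2$.

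**Proof of (a).** In the sector $N_0$, the normal form is $E_D(N_0)+c_0+\mathcal D+\hat Z$. The $q$ columns of $\mathcal D+\hat Z$ indexed by $\mathcal G$ vanish. By Lemma 10, each eigenvalue of the complementary block lies within $C\varepsilon\mathcal D(\omega)$ of $\mathcal D(\omega)$ for some $\omega\notin\mathcal G$.

So $E_D(N_0)+c_0$ is an eigenvalue of $D+T$ of algebraic multiplicity $q$. Every other eigenvalue has real part larger by at least $(1-C\varepsilon)\operatorname{gap}_D(N_0)$. This proves (a).

**Proof of (b) and (c).** We may assume $\varepsilon>0$. The preceding argument applies to $D+sT$ for complex $s$ with $|s|<s_0:=\varepsilon_1/\varepsilon$, and for every choice of $N_0$. Write $E_D(N)+\mathcal E_s(N)$ for the eigenvalue of least real part in the sector $N$. Note that $\mathcal E_s(0)=\mathcal E_s(L)=0$.

This eigenvalue is isolated and has constant multiplicity. It is the normalized trace of $D+sT$ against a Riesz projection, so it is analytic in $s$. Since $T$ has zero diagonal, $\mathcal E_s(N)=O(s^2)$ at $s=0$.

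Now use the normal form built at $N_0$ in the sectors $N_0\pm1$. There
$$D=E_D(N_0\pm1)+\sum_\ell\bar b(\ell)(\mathcal D_\ell-y_\ell^\pm),$$
and every summand is nonnegative. Hence $D-\sum_\ell\lambda_\ell\mathcal D_\ell\ge E_D(N_0\pm1)-\sum_\ell\lambda_\ell y_\ell^\pm$. Since $c_0=\mathcal E_s(N_0)$, Gershgorin's theorem and Lemma 10 give
$$\operatorname{Re}\big[\mathcal E_s(N_0\pm1)-\mathcal E_s(N_0)\big]\ge\pm\operatorname{Re}c_1-\sum_\ell\lambda_\ell y_\ell^\pm-CL^{1-a}.$$
By (2.5), the right side is at least $-C$. Adding the two inequalities cancels $c_1$, and (2.5) gives
$$\operatorname{Re}\Delta^2\mathcal E_s(N_0)\ge-\Delta^2B(N_0)-CL^{1-a}.$$

Finally we apply Carathéodory's inequality. If $G$ is analytic in $|s|<s_0$, with $G(0)=0$ and $\operatorname{Re}G\ge-M$, then its $k$-th Taylor coefficient has modulus at most $2Ms_0^{-k}$. If also $G'(0)=0$ and $s_0\ge2$, then $|G(1)|\le4Ms_0^{-2}$. Applied to the first and second differences of $\mathcal E_s$, this gives (b) and (c). ∎

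## 7. The lowest Landau level

Put $(a,J)=(2,\ g\kappa/\pi)$ in the Coulomb case and $(a,J)=(4,\ 12gd^2/(\pi\kappa))$ in the screened case. We verify (D) and (T) for $H/J$. Constants are now absolute in the Coulomb case and depend on $d$ in the screened case. The symbol $o(1)$ refers to $\kappa\to\infty$, uniformly in $L$ and in the spatial variable.

### 7.1 Matrix elements

We follow the representation in [1, Appendix B]. Let $\chi(y)=1$ in the Coulomb case and $\chi(y)=1-e^{-d^2/(y-1/2)}$ in the screened case. Then
$$\hat v(k)e^{-|k|^2/2}=2\sqrt\pi\,g\int_{1/2}^\infty e^{-y|k|^2}\frac{\chi(y)\,dy}{\sqrt{y-1/2}}$$
for $k\ne0$, and also for $k=0$ in the screened case. Normal ordering in (1.1) and Poisson summation in $l$ give

$$
H=\sum_{\{i,j\}}V_L(i-j)\,c_i^*c_i\,c_j^*c_j+\sum_{i\in\mathbb Z_L}\sum_{m\ne0}\sum_{r\in\mathbb Z}I_m(r)\,c_i^*c_{i+r+m}^*c_{i+r}c_{i+m},\tag{7.1}
$$

where
$$V_L(x)=\frac1{2\pi L}\sum_l\hat v(k_{0l})e^{-|k_{0l}|^2/2}e^{2\pi\mathrm ilx/L},\qquad I_m(r)=\frac{g\kappa}{4\pi}\int_{1/2}^\infty\frac{e^{-\kappa^2(m^2y+r^2/4y)}\chi(y)}{\sqrt{y(y-1/2)}}\,dy .$$
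For $\kappa\ge2$ and nonzero integers $m,r$,

$$
I_m(r)\le Cg\kappa e^{-\kappa^2|mr|},\qquad I_m(0)\le Cg\kappa e^{-\kappa^2m^2/2}.\tag{7.2}
$$

For the first bound, use $m^2y+r^2/4y\ge|mr|$ on $[\frac12,1]$. The integral over $[1,\infty)$ is at most $\sqrt2\int_{\mathbb R}e^{-\kappa^2|mr|\cosh\tau}d\tau$, by the substitution $y=|r/2m|e^\tau$. The second bound is immediate.

### 7.2 Verification of (D)

The diagonal monomials in the second sum of (7.1) are those with $m\equiv0$ or $r\equiv0$ mod $L$. So the pair potential of $D$ is
$$W(x)=V_L(x)-2\sum_{m\equiv x}\sum_{r\equiv0}I_m(r)+2\sum_{0\ne m\equiv0}\sum_{r\equiv x}I_m(r).$$
By (7.2),

$$
|W(x)-V_L(x)|\le Cg\kappa e^{-\kappa^2|x|_L/2}.\tag{7.3}
$$

Differentiating $V_L$ twice removes the zero mode. Poisson summation then gives $V_L''(x)=\sum_{k\in\mathbb Z}\mathcal K(x+kL)$, where
$$\mathcal K(x)=\frac{g\kappa}{2\pi}\int_{1/2}^\infty\partial_x^2e^{-\kappa^2x^2/4y}\,\frac{\chi(y)\,dy}{\sqrt{y(y-1/2)}} .$$
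The sum and integral may be exchanged, because the sum over $k$ of the absolute second derivatives is $O(y^{-1/2})$ as $y\to\infty$.

Substitute $z=\kappa^2x^2/4y$ and put $z_0=\kappa^2x^2/2$. This gives
$$\mathcal K(x)=\frac{g\kappa}{2\pi x^2}\int_0^{z_0}\frac{(4z-2)e^{-z}\chi\,dz}{\sqrt{1-z/z_0}},\qquad\mathcal K'(x)=\frac{g\kappa}{2\pi x^3}\int_0^{z_0}\frac{(12z-8z^2)e^{-z}\chi\,dz}{\sqrt{1-z/z_0}} .$$
The range $z\ge z_0/2$ contributes $O(z_0^3e^{-z_0/2})$ to these integrals. On the rest we use dominated convergence as $z_0\to\infty$.

In the screened case, $\chi=1-e^{-2d^2z/(z_0-z)}$. Thus $z_0\chi\to2d^2z$, and $z_0\chi\le4d^2z$ for $z\le z_0/2$. Since $\int_0^\infty(4z-2)e^{-z}dz=2$ and $\int_0^\infty(4z-2)ze^{-z}dz=6$, in both cases
$$\mathcal K(x)=(1+o(1))J|x|^{-a},\qquad|\mathcal K'(x)|\le CJ|x|^{-a-1}\qquad(|x|\ge1).$$

Now $\Delta^2V_L(r)=\int_{-1}^1(1-|\tau|)V_L''(r+\tau)\,d\tau$. By (7.3), $\Delta^2(W-V_L)(r)=o(1)Jr^{-a-1}$ for $2\le r\le L'$. Hence $W/J$ satisfies (D) for large $\kappa$, with $\Lambda$ independent of $L$ and $\kappa$.

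Keeping only the images $k=0,-1$ and using the convexity of $x^{-a}$, we get $\Delta^2W(r)\ge(1-o(1))J(r^{-a}+(L-r)^{-a})$. The second image compensates for the halving in $\bar b(L/2)$. So (2.4) gives

$$
\operatorname{gap}_D(N)\ge(1-o(1))Jq^{-a}.\tag{7.4}
$$

### 7.3 Verification of (T)

The nonzero off-diagonal monomials in (7.1) have $m,r,m\pm r\not\equiv0$ mod $L$. In particular, $|mr|\ge2$. Such a monomial equals $(c_i^*c_{i+m})(c^*_{i+r+m}c_{i+r})$, a hop by $m$ followed by a hop by $-m$.

We remove the fermionic boundary sign by the usual phase change. In the sector $N$, put $\tau_N=e^{\mathrm i\pi(N-1)/L}$. Let $|\omega\rangle$ be the ordered occupation vector multiplied by $\tau_N^{\sum_{j=0}^{L-1}j\omega_j}$.

In the ordered basis, a hop gives a factor $-1$ for each particle passed and $(-1)^{N-1}=\tau_N^L$ for each crossing of the boundary. In the new basis, a hop by $m$ therefore gives the factor $\tau_N^{-m}$, times $-1$ for each particle passed. The factors $\tau_N^{\mp m}$ of the two hops cancel. So the amplitude is translation covariant and does not involve $N$. It depends only on the interval of $|m|+|r|+1\le|mr|+2$ sites spanned by the four indices.

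The change in $\omega$ has generating function $x^i(1-x^m)(1-x^r)$. This is $(x-2+x^{-1})$ times an integer Laurent polynomial supported in the same interval, whose coefficients have $\ell^1$ norm $|mr|$. Reducing it mod $L$ gives $\Phi_\alpha$.

Thus (T) holds with $\ell_\alpha=|mr|+2$. By (7.2),
$$\varepsilon\le C\frac{g\kappa}J\sum_{|mr|\ge2}e^{-(\kappa^2-1)|mr|}\le C\frac{g\kappa}Je^{-2\kappa^2}.$$
This is $Ce^{-2\kappa^2}$ in the Coulomb case and $C_d\kappa^2e^{-2\kappa^2}$ in the screened case. Theorem 3 therefore applies to $(D+sT)/J$, $0\le s\le1$, once $\kappa$ exceeds a threshold independent of $L$ and $N$.

### 7.4 Proof of Theorems 1 and 2(a)

Theorem 3(a) and (7.4) give the multiplicities and gaps, since $1/\pi>1/4$ and $12/\pi>3$.

By Theorem 3(b), every secant slope of $E_H$ differs from that of $E_D$ by at most $CJ\varepsilon^2$. Adding a common function of $N$ does not affect this. Taking maxima and minima proves Theorem 1(c).

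For the Chern number, we use the description of the $N$-particle bundle in [1, Proposition 6.2 and §8.1]. It is the trivial bundle over $[0,2\pi]^2$, glued by $e^{\mathrm iN\theta_y/L}\mathsf S$ in the $\theta_x$ direction and by $\mathsf C$ in the $\theta_y$ direction. Here $\mathsf S$ shifts every orbital by one, and $\mathsf C$ multiplies orbital $j$ by $e^{2\pi\mathrm ij/L}$. In this frame the Hamiltonian is (1.1) for every $\theta$.

Both $D$ and $T$ commute with $\mathsf S$ and $\mathsf C$, so the ground space defines a subbundle of rank $q$. The scalar form $-\mathrm i\frac NL\frac{\theta_x}{2\pi}d\theta_y$ is compatible with the gluing and defines a unitary connection on it. The integral of $\frac{\mathrm i}{2\pi}$ times the trace of its curvature is $qN/L=p$. This is the computation of [1, Proposition 6.3], and the idea goes back to [18]. ∎

### 7.5 Proof of Theorem 2(b)

Fix $\kappa$ so large that $\vartheta:=C\varepsilon^2<1$, with $C$ from Theorem 3. Implicit constants may now depend on $\kappa$, $g$ and $d$. We form $B$ from $W$ itself rather than from $W/J$.

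In the screened case, $V_L(x)=2\sum_kI_0(x+kL)$. The substitution in §7.2 shows that $I_0(x)=O(x^{-2})$. Hence $W(r)=O(r^{-2})$ for $1\le r\le L'$, uniformly in $L$, and
$$W(r)\to U(r):=2I_0(r)-2I_r(0)\qquad(L\to\infty).$$
By (D), $\Delta^2U(\ell)$ is comparable to $J\ell^{-4}$.

By dominated convergence, the piecewise linear interpolations of $N/L\mapsto B(N)/L$ converge uniformly to
$$\beta_U(\rho)=\sum_{\ell\ge2}\Delta^2U(\ell)F(\ell\rho).$$
They are uniformly Lipschitz, since $\sum_\ell\ell^2\bar b(\ell)$ is bounded. On $(0,1)$, the second derivative of $\beta_U$ is the finite atomic measure
$$\beta_U''=\sum_{p/q}\Big(q\sum_{k\ge1}k\,\Delta^2U(kq)\Big)\delta_{p/q}.$$

Let $\beta_L$ be the piecewise linear interpolation of $N/L\mapsto E_H(N)/L$. It vanishes at $0$, and it is uniformly Lipschitz by (2.2) and Theorem 3(b). Its second derivative is $\sum_N\Delta^2E_H(N)\,\delta_{N/L}$. By (2.2) and Theorem 3(c),
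$$|\Delta^2E_H(N)-\Delta^2B(N)|\le\vartheta\,\Delta^2B(N)+O(L^{-2}).$$
The errors have total mass $O(1/L)$. So every subsequential uniform limit $\beta$ of $\beta_L$ satisfies

$$
(1-\vartheta)\beta_U''\le\beta''\le(1+\vartheta)\beta_U''\qquad\text{on }(0,1).\tag{7.5}
$$

In particular, $\beta$ is convex. It is therefore determined by the numbers $\min_\rho(\beta(\rho)-c\rho)$, $c\in\mathbb R$. These are limits of $L^{-1}\min\operatorname{spec}(H-cN)$ along the subsequence, and we check that this quantity converges along the full sequence.

Replace $W$ by $U$, and keep only pair distances at most $\ell$ and hops with $|mr|\le\ell$. This changes $H/L$ by an operator whose norm tends to zero as first $L\to\infty$ and then $\ell\to\infty$. For large $L$, the truncated operator is a fixed finite-range, translation-invariant spin chain. Its lowest energy is additive up to a bounded error under cutting, so its lowest energy per site converges. Hence the limit $\beta$ is unique, and $\beta_L\to\beta$ uniformly.

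By (7.5), $\beta''$ is purely atomic, with an atom of the stated mass at every rational in $(0,1)$. Thus $\beta$ is strictly convex, and the plateau at $p/q$ has length $\beta''(\{p/q\})$.

The set $\{c:0<\rho(c)<1\}$ is the interval $(\beta'(0+),\beta'(1-))$. Its length is $\beta''((0,1))$, which is the sum of the plateau lengths. The plateaux are disjoint, so they cover this interval up to a null set. ∎
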